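\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Nuclearity Related Properties of Jordan Blocks and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the operator system generated by a nilpotent Jordan block of size $n\geq 2$ has the lifting property only when $n=2$. We also prove that an operator subsystem of $\bb C^N$ has the lifting property exactly when its state space is a join of points and quadrilaterals. In all remaining cases the system detects nuclearity of C*-algebras and its dual detects the weak expectation property.

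It follows that the Smith--Ward problem has a negative answer already for operators whose essential matricial ranges are those of a $3\times 3$ matrix, or of a $5\times 5$ diagonal unitary. Both sizes are optimal. The second example settles Kavruk's question on the C*-nuclearity of $\spn\{1,z,\bar z\}\subset C(X)$. The five dimensional operator system in his form of the Kirchberg conjecture is replaced by a three dimensional one, which is again optimal.
\end{abstract}
\maketitle

The tensor theory of operator systems \cite{KPTT1}, \cite{KPTT2} turns approximation and lifting properties of C*-algebras into statements about finite dimensional objects. It is then natural to ask how small such an object can be. The two main theorems of Kavruk's paper \cite{Ka1} are of this kind. The first says that the Kirchberg conjecture is equivalent to $\cl S_2\otimes_{min}\cl S_2=\cl S_2\otimes_c\cl S_2$, where $\cl S_2$ is the five dimensional universal operator system of two contractions. The second says that the Smith--Ward problem \cite{SW} is equivalent to the lifting property of all three dimensional operator systems. Kavruk also asked whether the commutative systems $\spn\{1,z,\bar z\}\subset C(X)$, $X\subset\bb C$ compact, are always C*-nuclear \cite[Questions 8.3 and 11.7]{Ka1}.

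\medskip

Much has happened since. The Kirchberg conjecture was reduced to dimension four \cite{Ka2} and was refuted in \cite{MIP}. Kavruk found a four dimensional subsystem of $\bb C^6$ that detects nuclearity \cite{Ka3}. Scherer \cite{Sch} solved the Smith--Ward problem with a three dimensional hyperrigid subsystem of $M_4(C^*_r(\bb F_2))$ that fails the lifting property. Harris \cite{Ha} extended this construction to matrices over any finitely generated C*-algebra without the local lifting property, and obtained a three dimensional nuclearity detector, which is not exact. These three dimensional systems have infinite dimensional C*-envelopes. We show that the same phenomena occur inside $M_3$ and $\bb C^5$, and inside no smaller matrix algebra or commutative algebra.

\medskip

Section 1 collects the background. There we call $\cl S$ a \emph{detector} if $\cl S$ tests nuclearity and its dual $\cl S^d$ tests the double commutant expectation property (DCEP). In Section 2 we give a dilation theoretic criterion for being a detector. Section 3 applies it to the nilpotent Jordan block $N_n\in M_n$ and the system $\cl J_n=\spn\{I,N_n,N_n^*\}$.

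\begin{theorem}\label{A}
The following are equivalent for $n\geq2$:
\begin{enumerate}
\item $\cl J_n$ has the lifting property.
\item $\cl J_n$ is C*-nuclear.
\item $n=2$.
\end{enumerate}
For $n\geq3$, $\cl J_n$ is a detector. In particular, a unital C*-algebra $\cl A$ is nuclear if and only if $\cl J_n\otimes_{min}\cl A=\cl J_n\otimes_{max}\cl A$.
\end{theorem}

In Section 4 we classify the operator subsystems of $\bb C^N$, in all dimensions. Their state spaces are polytopes. Recall that a polytope is the \emph{join} of some of its faces if the cone over it is the direct sum of the cones over these faces.

\begin{theorem}\label{B}
The following are equivalent for an operator system $\cl S\subset\bb C^N$:
\begin{enumerate}
\item $\cl S$ has the lifting property.
\item $\cl S^d$ is exact.
\item $\cl S$ is C*-nuclear.
\item $\cl S$ is not a detector.
\item The state space of $\cl S$ is a join of points and quadrilaterals.
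\end{enumerate}
\end{theorem}

Taking for $X$ the fifth roots of unity, we get a negative answer to Kavruk's question. Particular polytopes were treated before: the square and the products of simplices in \cite{Ka3}, and cubes and prisms in \cite{FMMS}. Free quadrilaterals are studied in \cite{Ev}. For graph operator systems, Dor-On and Russell \cite{DR} recently classified C*-nuclearity, likewise by a reduction to forbidden configurations.

\medskip

The duals of our examples bring Kavruk's first theorem down to dimension three. One cannot go further, since two dimensional systems are C*-nuclear \cite[Prop. 6.13]{Ka1}.

\begin{theorem}\label{C}
Let $\cl T$ be the dual of $\cl J_3$, or the dual of $\spn\{1,z,\bar z\}\subset C(X)$ where $X$ is the set of fifth roots of unity. Then $\cl T$ is three dimensional, has the lifting property and is not exact. The following are equivalent for an operator system $\cl R$:
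\begin{enumerate}
\item $\cl R$ has DCEP.
\item $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$.
\end{enumerate}
In particular, a unital C*-algebra $\cl A$ has the weak expectation property if and only if $\cl T\otimes_{min}\cl A=\cl T\otimes_{max}\cl A$. Moreover, $\cl T\otimes_{min}\cl T\neq\cl T\otimes_c\cl T$.
\end{theorem}

Section 5 contains the consequences for matricial ranges and for general planar sets.

\medskip

The idea of storing the generators of a C*-algebra $\cl A$ in a few matrices over $\cl A$ that admit no nontrivial dilation comes from \cite{Sch} and \cite{Ha}. There the operator system depends on $\cl A$. Here the operator system is prescribed, and we have to find such matrices, for every $\cl A$, among the solutions of one fixed linear matrix inequality. For polytopes we find only approximate ones, and Section 2 shows that this is enough.

\section{Preliminaries}

C*-algebras, their subalgebras and their representations are unital. We abbreviate (unital) completely positive to (u)cp. Notation follows \cite{Ka1}, whose results we cite by their numbers in the arXiv version. In particular $C^*_u(\cl T)$ is the universal C*-algebra of $\cl T$. For Arveson's extension theorem, Stinespring's theorem and multiplicative domains see \cite{Pa}.

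\subsection{Tensor Products and Nuclearity}
An operator system $\cl S$ is \emph{C*-nuclear} if $\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A$ for every C*-algebra $\cl A$. A finite dimensional $\cl S$ has the \emph{lifting property} if every ucp map from $\cl S$ into a quotient $\cl A/I$ has a ucp lift to $\cl A$. We use the following known facts.

\begin{itemize}
\item[(F1)] The tensor product $min$ is injective, and $min$ and $max$ are functorial for cp maps. The products $c$ and $max$ agree when one factor is a C*-algebra, and $\cl S\otimes_c\cl R\subset\cl S\otimes_{max}C^*_u(\cl R)$. Hence $\cl S\otimes_c\cl R$ is also functorial for cp maps in $\cl S$ (\cite{KPTT1}, \cite[Sec. 3]{Ka1}).

\item[(F2)] Let $\dim\cl S<\infty$. Then $(\cl S\otimes_{min}\cl R)^+$ is identified with the cone of cp maps $\cl S^d\to\cl R$. The system $\cl S$ is exact if and only if $\cl S^d$ has the lifting property, and vice versa. Subsystems of matrix algebras are exact \cite[Sec. 4, Prop. 6.1, Thm. 6.6]{Ka1}.

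\item[(F3)] A finite dimensional $\cl S$ has the lifting property if and only if $\cl S\otimes_{min}B(H)=\cl S\otimes_{max}B(H)$ for all $H$. An operator system $\cl R$ has DCEP if and only if $C^*(\bb F_2)\otimes_{min}\cl R=C^*(\bb F_2)\otimes_{max}\cl R$. For C*-algebras DCEP is the weak expectation property (WEP). If $\cl T$ has the lifting property and $\cl R$ has DCEP, then $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$. See \cite{KPTT2} and \cite[Secs. 4, 5]{Ka1}; one may use $\bb F_2$ in place of $\bb F_\infty$ because each of the two group algebras is a ucp retract of the other.

\item[(F4)] In finite dimensions C*-nuclearity passes to the dual. The system $\cl W=\{a\in\bb C^4:a_1+a_2=a_3+a_4\}$ is C*-nuclear \cite{Ka3}.

\item[(F5)] If $\pi(\cl A)'$ is injective for every representation $\pi$ of $\cl A$, then $\cl A$ is nuclear \cite{EL}, \cite{CE}. The algebra $B(\ell^2)$ is not nuclear \cite{Wa}.
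\end{itemize}

\subsection{Detectors}

\begin{definition}
A finite dimensional operator system $\cl S$ is a \emph{detector} if both of the following hold.
\begin{itemize}
\item[(D1)] Every C*-algebra $\cl A$ with $\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A$ is nuclear.
\item[(D2)] Every operator system $\cl R$ with $\cl S^d\otimes_{min}\cl R=\cl S^d\otimes_c\cl R$ has DCEP.
\end{itemize}
\end{definition}

\begin{proposition}\label{consequences}
Let $\cl S\subset M_d$ be a detector and let $\cl T=\cl S^d$.
\begin{enumerate}
\item The converses of {\rm(D1)} and {\rm(D2)} hold.
\item $\cl S$ fails the lifting property. $\cl T$ has the lifting property and is not exact.
\item $\cl T\otimes_{min}\cl T\neq\cl T\otimes_c\cl T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cl S$ is exact, $\cl T$ has the lifting property, and (F3) gives the converse of (D2). The converse of (D1) holds because nuclear C*-algebras are $(min,max)$-nuclear operator systems \cite{KPTT1}. If $\cl S$ had the lifting property, then (F3) and (D1) would make $B(\ell^2)$ nuclear. So it does not, and $\cl T$ is not exact by (F2).

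Suppose equality holds in (3). Then $\cl T$ has DCEP by (D2), so $\cl T\otimes_{min}C^*(\bb F_2)=\cl T\otimes_cC^*(\bb F_2)$. Using (D2) once more, $C^*(\bb F_2)$ has WEP. This statement is equivalent to Connes' embedding conjecture \cite{Ki}, which is false \cite{MIP}.
\end{proof}

Part (3) is the only place where we use \cite{MIP}. We call $\cl S_0$ a \emph{retract} of $\cl S$ if there are cp maps $i:\cl S_0\to\cl S$ and $r:\cl S\to\cl S_0$, not necessarily unital, with $r\circ i=id$.

\begin{lemma}\label{retract}
If a retract of a finite dimensional operator system $\cl S$ is a detector, then so is $\cl S$.
\end{lemma}

\begin{proof}
If $\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A$, then by (F1) the identity map
$$\cl S_0\otimes_{min}\cl A\xrightarrow{i\otimes id}\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A\xrightarrow{r\otimes id}\cl S_0\otimes_{max}\cl A$$
is cp. This gives (D1). For (D2) use $r^d$ and $i^d$ in the same way.
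\end{proof}

\subsection{Feasible Tuples}\label{feasible}
Let $\cl S\subset M_d$ be an operator system. Choose a selfadjoint basis $I,L_1,\dots,L_g$ in which the $L_j$ have trace zero, and let $x_0,x_1,\dots,x_g$ be the dual basis of $\cl T=\cl S^d$. The normalized trace $x_0$ serves as the unit of $\cl T$. A tuple $X=(X_1,\dots,X_g)$ of selfadjoint elements of a C*-algebra $\cl B$ is \emph{feasible} if
$$L(X):=I\otimes1+\sum_{j=1}^gL_j\otimes X_j\geq0 .$$
By (F2), the formula $\varphi(x_j)=X_j$ matches feasible tuples with ucp maps $\varphi:\cl T\to\cl B$. In particular $x=(x_1,\dots,x_g)$ is feasible in $C^*_u(\cl T)$.

\section{Rigid Families and Wild Operator Systems}

We keep the notation of Subsection \ref{feasible}. A \emph{dilation} of a feasible tuple $X$ in $\cl B$ is a triple $(\pi,\sigma,V)$, where $\pi:\cl B\to B(H)$ and $\sigma:C^*_u(\cl T)\to B(K)$ are representations and $V:H\to K$ is an isometry with $V^*\sigma(x_j)V=\pi(X_j)$ for all $j$. Put
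\begin{equation}\label{beta}
\beta_j=\sigma(x_j)V-V\pi(X_j)=(1-VV^*)\sigma(x_j)V,
\end{equation}
and let $\df(X)$ be the supremum of $\max_j\|\beta_j\|$ over all dilations.

\begin{definition}
A family $(X^\epsilon)_{0<\epsilon<\epsilon_0}$ of feasible tuples in $\cl B$ is \emph{rigid} if $\df(X^\epsilon)=o(\epsilon)$ as $\epsilon\to0$. Its \emph{limit algebra} is the C*-subalgebra of $\cl B$ generated by all norm limits
$$\lim_{\epsilon\to0}\epsilon^{-a}p(X^\epsilon)$$
that exist, where $a\in\{0,1\}$ and $p$ is a noncommutative polynomial.

We call $\cl S$ \emph{wild} if, for every C*-algebra $\cl A$ generated by two selfadjoint elements, there is a rigid family in some $M_m(\cl A)$ whose limit algebra contains $E_{11}\otimes\cl A$.
\end{definition}

If $\cl S$ is wild, then such a family exists for every finitely generated $\cl A$. Indeed, let $h_1,\dots,h_k$ be selfadjoint contractions generating $\cl A$. Then $M_k(\cl A)$ is generated by $\diag(h_1+3,h_2+6,\dots,h_k+3k)$ and the matrix all of whose entries are $1$. The spectral projections of the former give the $E_{jj}$, and the latter then gives all the $E_{ij}$.

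\begin{lemma}\label{recover}
Let $b$ be a contraction in the limit algebra of a rigid family and let $\delta>0$. For every sufficiently small $\epsilon$ there is a contraction $y\in C^*_u(\cl T)$ such that $\|\sigma(y)V-V\pi(b)\|\leq\delta$ for all dilations of $X^\epsilon$.
\end{lemma}

\begin{proof}
Consider the pairs $((y_\epsilon),b)$, with $(y_\epsilon)$ a bounded family in $C^*_u(\cl T)$ and $b\in\cl B$, for which
$$\|\sigma(y_\epsilon)V-V\pi(b)\|+\|\sigma(y_\epsilon^*)V-V\pi(b^*)\|\longrightarrow0$$
uniformly over the dilations of $X^\epsilon$. They form a C*-subalgebra of $\ell^\infty(C^*_u(\cl T))\oplus\cl B$. Let $\cl B_0$ be its image in $\cl B$. Contractions lift along surjective $*$-homomorphisms, so it is enough to show that $\cl B_0$ contains every limit $b=\lim\epsilon^{-a}p(X^\epsilon)$.

Taking real and imaginary parts, we may assume $p=p^*$. We have $\|X^\epsilon_j\|\leq\|x_j\|$, so induction on the degree gives
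$$\|\sigma(p(x))V-V\pi(p(X^\epsilon))\|\leq C_p\,\df(X^\epsilon)=o(\epsilon).$$
Thus the selfadjoint elements $h_\epsilon=\epsilon^{-a}p(x)$ satisfy $\|\sigma(h_\epsilon)V-V\pi(b)\|\to0$ uniformly. They need not be bounded in $\epsilon$, but their exponentials are. For real $s$, differentiating $r\mapsto e^{ir\sigma(h_\epsilon)}Ve^{i(s-r)\pi(b)}$ gives
$$\|\sigma(e^{ish_\epsilon})V-V\pi(e^{isb})\|\leq|s|\,\|\sigma(h_\epsilon)V-V\pi(b)\|.$$
Hence $e^{isb}\in\cl B_0$ for all real $s$, and so $b\in\cl B_0$.
\end{proof}

The next proof ends with Pisier's multiplicative domain argument \cite{Pi}. We write $\pi_m$ for the $m$-th amplification of $\pi$.

\begin{proposition}\label{transfer}
Let $\cl S$ be wild, let $\pi:\cl A\to B(H)$ be a representation, and let $\rho:\cl R\to\pi(\cl A)'$ be ucp. Suppose that for every $m$ and every ucp map $\varphi:\cl T\to M_m(\cl A)$ the map
\begin{equation}\label{product}
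\cl T\otimes_{min}\cl R\to B(H^m),\qquad t\otimes r\mapsto\pi_m(\varphi(t))\,(I_m\otimes\rho(r))
\end{equation}
is cp. Then, for every $n$ and every unital $*$-homomorphism $\theta:C^*(\bb F_n)\to\cl A$, the map $a\otimes r\mapsto\pi(\theta(a))\rho(r)$ is cp on $C^*(\bb F_n)\otimes_{min}\cl R$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_n$ be the generators of $\bb F_n$. Put $u_k=\theta(g_k)$, let $\cl A_0$ be the range of $\theta$, and fix $\delta>0$. By wildness and Lemma \ref{recover} there are a feasible tuple $X$ in some $M_m(\cl A_0)$ and contractions $y_1,\dots,y_n\in C^*_u(\cl T)$ which satisfy the conclusion of that lemma for $E_{11}\otimes u_1,\dots,E_{11}\otimes u_n$.

Embed $\cl R$ in a C*-algebra $\cl C$. Take the map (\ref{product}) associated with $X$ and extend it to a ucp map on $C^*_u(\cl T)\otimes_{min}\cl C$. Write the extension as $y\otimes c\mapsto V^*\sigma(y)\tau(c)V$, where $\sigma\cdot\tau$ is a representation of the minimal tensor product. Then $(\pi_m,\sigma,V)$ is a dilation of $X$. If $W$ is the restriction of $V$ to the first copy of $H$, we get
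$$\|W^*\sigma(y_k)W-\pi(u_k)\|\leq\delta,\qquad W^*\tau(r)W=\rho(r)\quad(r\in\cl R).$$
Each $y_k$ is a corner of a unitary in $M_2(C^*_u(\cl T))$, so there is a ucp map $\gamma:C^*(\bb F_n)\to C^*_u(\cl T)$ with $\gamma(g_k)=y_k$. Define a ucp map on $C^*(\bb F_n)\otimes_{min}\cl C$ by
$$\Psi_\delta(a\otimes c)=W^*\sigma(\gamma(a))\tau(c)W.$$
Let $\Psi$ be a point-weak* cluster point as $\delta\to0$. Then $\Psi(1\otimes r)=\rho(r)$, and $\Psi(g_k\otimes1)=\pi(u_k)$ is unitary. So $C^*(\bb F_n)\otimes1$ lies in the multiplicative domain of $\Psi$, and $\Psi(a\otimes r)=\pi(\theta(a))\rho(r)$.
\end{proof}

As in \cite{Ka3}, we reach nuclearity through the injectivity of commutants.

\begin{theorem}\label{wilddetector}
Every wild operator system is a detector.
\end{theorem}

\begin{proof}
We begin with (D2). Suppose $\cl T\otimes_{min}\cl R=\cl T\otimes_c\cl R$. Represent $C^*(\bb F_2)\otimes_{max}C^*_u(\cl R)$ faithfully, and let $\pi$ and $\rho$ be the restrictions to $C^*(\bb F_2)$ and $\cl R$. By (F1), $\pi\cdot\rho$ is a complete order embedding of $C^*(\bb F_2)\otimes_{max}\cl R$. The maps (\ref{product}) are cp by the definition of $c$. Proposition \ref{transfer} with $\theta=id$ shows that $C^*(\bb F_2)\otimes_{min}\cl R=C^*(\bb F_2)\otimes_{max}\cl R$. So $\cl R$ has DCEP.

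For (D1), suppose $\cl S\otimes_{min}\cl A=\cl S\otimes_{max}\cl A$. Let $\pi:\cl A\to B(H)$ be a representation, $\cl R=\pi(\cl A)'$ and $\rho=id$. We check the hypothesis of Proposition \ref{transfer}. A ucp map $\varphi:\cl T\to M_m(\cl A)$ corresponds to a positive element $F$ of $M_m(\cl S\otimes_{min}\cl A)=M_m(\cl S\otimes_{max}\cl A)$. For $\eta>0$ we can therefore write $F+\eta1=\alpha^*(P\otimes Q)\alpha$, with $P\in M_p(\cl S)^+$, $Q\in M_q(\cl A)^+$ and $\alpha$ a scalar matrix. This means that
$$\varphi(t)+\eta\,t(I)1=\alpha^*(t(P)\otimes Q)\alpha\qquad(t\in\cl T),$$
where $t$ is applied to $P$ entrywise. The map $t\mapsto t(P)$ is cp. The map $r\mapsto\pi_q(Q)(I_q\otimes r)$ is cp as well, because $I_q\otimes r$ commutes with $\pi_q(Q)^{1/2}$. Their tensor product is cp on $\cl T\otimes_{min}\cl R$. Conjugating it by $\alpha$ and letting $\eta\to0$, we see that (\ref{product}) is cp.

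Now let $u_1,\dots,u_n$ be unitaries in $\cl A$ and define $\theta$ by $\theta(g_k)=u_k$. Extend the map given by Proposition \ref{transfer} to a ucp map $\Psi:C^*(\bb F_n)\otimes_{min}B(H)\to B(H)$. The ucp map $b\mapsto\Psi(1\otimes b)$ fixes $\pi(\cl A)'$. Its range commutes with every $\pi(u_k)$, since $g_k\otimes1$ lies in the multiplicative domain of $\Psi$. A point-weak* cluster point of these maps, taken along the finite sets of unitaries of $\cl A$, is a ucp projection of $B(H)$ onto $\pi(\cl A)'$. So $\pi(\cl A)'$ is injective, and $\cl A$ is nuclear by (F5).
\end{proof}

\section{Jordan Blocks}

Let $e_0,\dots,e_{n-1}$ be the standard basis of $\bb C^n$, with $N_ne_i=e_{i+1}$ for $i<n-1$ and $N_ne_{n-1}=0$. For $\cl J_n$ we take $L_1=-(N_n+N_n^*)$ and $L_2=-i(N_n-N_n^*)$, and we identify a selfadjoint pair with the single element $X=X_1+iX_2$. Then
$$L(X)=I\otimes1-N_n\otimes X-N_n^*\otimes X^*.$$
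For $n=3$ a Schur complement shows that $X$ is feasible exactly when $X^*X+XX^*\leq1$. Thus $\cl J_3^d$ is the universal operator system of one element satisfying this inequality. Up to scaling, its matrix solutions form the ``wild disk'' of Evert, Helton, Klep and McCullough \cite{EHKM}. The use of kernel vectors of $L(X)$ to exclude dilations is taken from their work.

The proof below generalizes the following example for $n=3$, in which $t$ is positive with spectrum in a small interval just below $1$, and $u$ is an arbitrary unitary:
$$X=\begin{pmatrix}0&0&u(1-t^2)^{1/2}\\(1-t^2)^{1/2}&0&0\\0&t&0\end{pmatrix}.$$

\begin{theorem}\label{jordan}
Let $n\geq3$ and let $\cl A$ be generated by two selfadjoint elements. There is a feasible $X\in M_n(\cl A)$ with $\df(X)=0$ which generates $M_n(\cl A)$. Consequently $\cl J_n$ is wild.
\end{theorem}

\begin{proof}
\emph{Scalar preparation.} Let $B_k(\tau)$ be the $k\times k$ tridiagonal matrix with $1$ on the diagonal and $-\tau$ next to it. For $\tau>0$ its least eigenvalue is $1-2\tau\cos\frac{\pi}{k+1}$, with eigenvector $(\sin\frac{j\pi}{k+1})_{j=1}^k$. Put $\tau_0=(2\cos\frac\pi n)^{-1}$. For $0<\tau<\tau_0$ the matrix $B_{n-1}(\tau)$ is positive definite, and we set
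$$s(\tau)=\big((B_{n-1}(\tau)^{-1})_{11}\big)^{-1/2}.$$
Then $s(\tau)\to0$ as $\tau\to\tau_0$. Let $M(\tau)$ be the symmetric tridiagonal $n\times n$ matrix with diagonal $1$ and subdiagonal $(-s(\tau),-\tau,\dots,-\tau)$. By a Schur complement, $M(\tau)$ is positive and singular. Its kernel is spanned by $v=(v_0,\dots,v_{n-1})$, where $v_0=1$ and $(v_1,\dots,v_{n-1})$ is $s(\tau)$ times the first column of $B_{n-1}(\tau)^{-1}$. The $v_j$ are continuous in $\tau$, and the Neumann series shows that they are strictly positive.

Put $w_j=v_{n-j}$ for $1\leq j\leq n-1$. We claim that
\begin{equation}\label{wronskian}
v_{j-1}w_{j+1}\neq v_{j+1}w_{j-1}\qquad(2\leq j\leq n-2).
\end{equation}
Both sequences satisfy $f_j=\tau(f_{j-1}+f_{j+1})$ for $2\leq j\leq n-2$. If (\ref{wronskian}) failed, some $v-\lambda w$ would vanish at $j-1$ and $j+1$, hence at $j$, and hence at all of $1,\dots,n-1$. This is impossible, because $w_1=\tau w_2$ whereas $v_1=\tau v_2+s(\tau)$.

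For $k\leq n-2$ and $0<\tau<\tau_0$ we have $B_k(\tau)\geq c$, where $c=1-2\tau_0\cos\frac{\pi}{n-1}>0$. Fix a nondegenerate compact interval $\Lambda\subset(0,\tau_0)$ so close to $\tau_0$ that
$$2\max_\Lambda s<c\qquad\text{and}\qquad\max_\Lambda s<\min\Lambda .$$

\emph{The element $X$.} Let $h_1,h_2$ be selfadjoint contractions generating $\cl A$. Let $t$ be a nonconstant affine function of $h_1$ with spectrum in $\Lambda$, and let $u=e^{ih_2}$. Then $t$ and $u$ generate $\cl A$. From now on $s,v_j,w_j$ stand for the positive invertible elements $s(t),v_j(t),w_j(t)$. With matrix indices in $\bb Z/n$, define
$$X=\sum_{j=0}^{n-1}E_{j+1,j}\otimes z_j,\qquad z_0=s,\quad z_1=\dots=z_{n-2}=t,\quad z_{n-1}=us .$$

\emph{Feasibility.} Represent $M_n(\cl A)$ on $H=H_0\oplus\dots\oplus H_{n-1}$, where the $H_j$ are copies of a representation space of $\cl A$. For $r\in\bb Z/n$ the subspace $\bigoplus_{i=0}^{n-1}e_i\otimes H_{r+i}$ reduces $L(X)$. The restriction $L^{(r)}$ is tridiagonal, with diagonal $1$ and subdiagonal $(-z_r,\dots,-z_{r+n-2})$.

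We have $L^{(0)}=M(t)\geq0$. The matrix $L^{(1)}$ is obtained from $M(t)$ by reversing the order of the coordinates and conjugating by $\diag(1,\dots,1,u)$, so it is positive too. For $2\leq r\leq n-1$, delete from $L^{(r)}$ the entries coming from $z_{n-1}$ and $z_0$. What remains is $B_{n-r}(t)\oplus1\oplus B_{r-1}(t)\geq c$, and the deleted part has norm at most $2\|s\|<c$. Hence $L(X)\geq0$.

\emph{Rigidity.} Take a dilation $(\pi,\sigma,V)$, suppress $\pi$, and put $X'=\sigma(x_1+ix_2)$. We must show that $a=(1-VV^*)X'V$ and $b=(1-VV^*)X'^*V$ vanish. Let $a_j$ and $b_j$ be their restrictions to $H_j$, $j\in\bb Z/n$.

If $L(X)\xi=0$, then $L(X')(I\otimes V)\xi=0$ because $L(X')\geq0$. Therefore $(N_n\otimes a+N_n^*\otimes b)\xi=0$. The column $(v_0,\dots,v_{n-1})$ is annihilated by $L^{(0)}$. With $w_n:=u$, the column $(w_1,\dots,w_n)$ is annihilated by $L^{(1)}$. Setting $v_{-1}=v_n=w_0=w_{n+1}=0$, we obtain
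\begin{align}
a_{j-1}v_{j-1}+b_{j+1}v_{j+1}&=0\qquad(0\leq j\leq n-1),\label{first}\\
a_{j-1}w_{j-1}+b_{j+1}w_{j+1}&=0\qquad(1\leq j\leq n).\label{second}
\end{align}
Equation (\ref{first}) for $j=0$ gives $b_1=0$, and (\ref{second}) for $j=n$ gives $a_{n-1}=0$. The two equations for $j=1$ give $b_2=0$ and then $a_0=0$. The two for $j=n-1$ give $a_{n-2}=0$ and then $b_0=0$. For $2\leq j\leq n-2$ the four coefficients lie in the commutative algebra $C^*(t)$, and their determinant is invertible by (\ref{wronskian}). So $a_{j-1}=b_{j+1}=0$. This accounts for all components, and $\df(X)=0$.

\emph{Generation.} We have
$$X^*X=\diag(s^2,t^2,\dots,t^2,s^2),\qquad XX^*=\diag(us^2u^*,s^2,t^2,\dots,t^2).$$
The spectra of $s$ and $t$ are disjoint. So $C^*(X)$ contains $E_{00}+E_{n-1,n-1}$ and $E_{00}+E_{11}$, and hence their product $E_{00}$. For $1\leq k\leq n-1$ we have $X^kE_{00}=E_{k0}\otimes t^{k-1}s$, where $t^{k-1}s$ is positive and invertible. Polar decomposition gives $E_{k0}\in C^*(X)$. Thus $C^*(X)$ contains all matrix units. The entries of $X$ generate $\cl A$, so $C^*(X)=M_n(\cl A)$.

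The constant family $X^\epsilon=X$ now shows that $\cl J_n$ is wild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The system $\cl J_2$ is the dual of $\spn\{1,z,\bar z\}\subset C(\bb T)$ (\cite{FP}, see \cite[Sec. 10]{Ka1}), which is C*-nuclear \cite[Sec. 8]{Ka1}. So (3) implies (2) by (F4), and (2) implies (1) by (F3). For $n\geq3$, Theorems \ref{jordan} and \ref{wilddetector} show that $\cl J_n$ is a detector. Proposition \ref{consequences} gives the remaining assertions.
\end{proof}

\section{Operator Subsystems of $\bb C^N$}

Let $\cl S\subset\bb C^N$, viewed as diagonal matrices, and keep the notation of Subsection \ref{feasible}. The set
$$P=\{\zeta\in\bb R^g:L(\zeta)\geq0\}$$
is a polytope with $0$ in its interior, and $\cl S^+$ is the cone over $P$. Write the facet inequalities of $P$ as $\ell_i=1+\lambda_i\geq0$, with $\lambda_i$ linear. Each $\ell_i$ is one of the diagonal entries of $L$, and every other entry is a nonnegative combination of the $\ell_i$. Hence $X$ is feasible if and only if $\ell_i(X)\geq0$ for all $i$.

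Positive maps into commutative C*-algebras are cp. So $\cl S$ is determined by the cone $\cl S^+$, up to a complete order isomorphism which need not be unital. Every pointed polyhedral cone occurs in this way: embed its span by the facet functionals, normalized at an interior point. For the basic facts on polytopes used below see \cite{Zi}.

\subsection{Polygons and Three Dimensional Polytopes}

\begin{theorem}\label{lowdim}
Suppose that $g\in\{2,3\}$, that each vertex of $P$ lies on at most four facets, and that one of the following holds:
\begin{itemize}
\item[(a)] some vertex is nonadjacent to two other vertices;
\item[(b)] $g=3$ and some two vertices lie on no common facet.
\end{itemize}
Then $\cl S$ is wild.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_m$ be the vertices and put $I_r=\{i:\ell_i(v_r)=0\}$. For $r\neq s$ the set $I_r\cap I_s$ has at most $g-1$ elements, and the corresponding $\lambda_i$ are linearly independent. Let $U_{rs}\subset\bb R^g$ be their common kernel. It contains $v_r-v_s$. Its dimension is at least $2$ if $v_r$ and $v_s$ are nonadjacent, and it is all of $\bb R^g$ if they lie on no common facet.

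Let $\cl A$ be generated by two selfadjoint elements $h_1,h_2$, which we may take positive. We regard a $g$-tuple in $M_m(\cl A)$ as a matrix with entries in $\bb R^g\otimes\cl A$. Let $D=\diag(v_1,\dots,v_m)$. Let $Z$ be any selfadjoint tuple with $Z_{rr}=0$ and $Z_{rs}\in U_{rs}\otimes\cl A$ for $r\neq s$. It will be specified in the last step. In what follows, the constants in $O(\cdot)$ depend only on $\cl S$ and $Z$.

\emph{The second order correction.} Let $Q_i=\sum_{r:\,i\in I_r}E_{rr}$ be the kernel projection of $\ell_i(D)$. Let $R_i$ be the inverse of $\ell_i(D)$ on the range of $1-Q_i$, extended by zero. Put
$$Z_i=\lambda_i(Z),\qquad G_i=Q_iZ_iR_iZ_iQ_i .$$
The choice of $U_{rs}$ gives $Q_iZ_iQ_i=0$. We construct a selfadjoint tuple $Y$ and positive diagonal matrices $\Delta_i=\sum_{r:\,i\in I_r}E_{rr}\otimes\Delta_{ir}$ such that
\begin{equation}\label{correction}
Q_i\lambda_i(Y)Q_i=G_i+\Delta_i\qquad\text{for all }i.
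\end{equation}
For $r<s$ this asks that $\lambda_i(Y_{rs})=(G_i)_{rs}$ for $i\in I_r\cap I_s$. These equations are independent, so we solve them and put $Y_{sr}=Y_{rs}^*$. If $v_r$ lies on exactly $g$ facets, the equations for $Y_{rr}$ are independent as well, and we take $\Delta_{ir}=0$.

Otherwise $g=3$ and $v_r$ lies on four facets, which we label $1,2,3,4$ in cyclic order. Any three of $\lambda_1,\dots,\lambda_4$ are independent, and up to a scalar the only relation is $c_1\lambda_1-c_2\lambda_2+c_3\lambda_3-c_4\lambda_4=0$, with all $c_i>0$. Let
$$b_r=(c_1G_1-c_2G_2+c_3G_3-c_4G_4)_{rr},$$
and set $\Delta_{1r}=(b_r)_-/c_1$, $\Delta_{2r}=(b_r)_+/c_2$ and $\Delta_{3r}=\Delta_{4r}=0$. The elements $(G_i)_{rr}+\Delta_{ir}$ then satisfy the same relation as the $\lambda_i$, so a selfadjoint solution $Y_{rr}$ exists.

\emph{Feasibility.} Define $X^\epsilon=(1-\epsilon^{5/2})D+\epsilon Z+\epsilon^2Y$. Then
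\begin{equation}\label{expansion}
\ell_i(X^\epsilon)=(1-\epsilon^{5/2})\ell_i(D)+\epsilon^{5/2}1+\epsilon Z_i+\epsilon^2\lambda_i(Y).
\end{equation}
For small $\epsilon$ the compression of this element to $1-Q_i$ is positive and invertible, with inverse $R_i+O(\epsilon)$. The off-diagonal corner is $\epsilon Q_iZ_i(1-Q_i)+O(\epsilon^2)$. By (\ref{correction}), the Schur complement in the corner $Q_i$ is
$$\epsilon^{5/2}Q_i+\epsilon^2(G_i+\Delta_i)-\epsilon^2G_i+O(\epsilon^3).$$
This is positive for small $\epsilon$, so $X^\epsilon$ is feasible.

\emph{Rigidity.} Take a dilation $(\pi,\sigma,V)$ of $X^\epsilon$ and suppress $\pi$. Let $\beta=(\beta_j)$ be as in (\ref{beta}) and put $\|\beta\|=\max_j\|\beta_j\|$. We have $\lambda_i(\beta)=(1-VV^*)\sigma(\ell_i(x))V$, and $0\leq\ell_i(x)\leq C$ for a constant $C$. Hence, for $\eta\in H$,
\begin{equation}\label{cs}
\|\lambda_i(\beta)\eta\|^2\leq\|\sigma(\ell_i(x))V\eta\|^2\leq C\langle\ell_i(X^\epsilon)\eta,\eta\rangle .
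\end{equation}
Let $H_r=E_{rr}H$, let $i\in I_r$, and let $\xi\in H_r$ be a unit vector with $\Delta_i\xi=0$. Put $\eta=\xi-\epsilon R_iZ_i\xi$. By (\ref{expansion}) and (\ref{correction}),
$$\langle\ell_i(X^\epsilon)\eta,\eta\rangle=\epsilon^2\big\langle\big(G_i-2G_i+(G_i+\Delta_i)\big)\xi,\xi\big\rangle+O(\epsilon^{5/2})=O(\epsilon^{5/2}).$$
The three terms come from $\ell_i(D)$, $\epsilon Z_i$ and $\epsilon^2\lambda_i(Y)$ respectively. With (\ref{cs}) this gives
\begin{equation}\label{estimate}
\|\lambda_i(\beta)\xi\|\leq O(\epsilon^{5/4})+O(\epsilon)\|\beta\| .
\end{equation}

If $v_r$ lies on $g$ facets, then (\ref{estimate}) holds on all of $H_r$ for $g$ independent functionals $\lambda_i$. If it lies on four, split $H_r$ by the spectral projection of $b_r$ for $[0,\infty)$. On one summand (\ref{estimate}) holds for $i=1,3,4$, and on the other for $i=2,3,4$. Thus $H$ is an orthogonal sum of at most $2m$ subspaces, on each of which (\ref{estimate}) holds for a basis of $(\bb R^g)^*$. It follows that $\|\beta\|\leq O(\epsilon^{5/4})+O(\epsilon)\|\beta\|$. So $\df(X^\epsilon)=O(\epsilon^{5/4})$, and the family is rigid.

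\emph{The limit algebra.} Call it $\cl L$. It contains all polynomials in $D$, and hence all $E_{rr}$. For linear functionals $f,f'$ on $\bb R^g$ it also contains
$$\lim_{\epsilon\to0}\epsilon^{-1}[f(X^\epsilon),f'(X^\epsilon)]=[f(D),f'(Z)]+[f(Z),f'(D)].$$
If $f(v_r-v_s)=1$ and $f'(v_r-v_s)=0$, the $(r,s)$ entry of this element is $f'(Z_{rs})$. Therefore
\begin{equation}\label{read}
E_{rs}\otimes f'(Z_{rs})\in\cl L\qquad\text{whenever }f'(v_r-v_s)=0 .
\end{equation}

In case (a), say $v_1$ is adjacent to neither $v_2$ nor $v_3$. For $s=2,3$ choose $\zeta_s\in U_{1s}$ not parallel to $v_1-v_s$, and let $Z_{12}=\zeta_2\otimes h_1$ and $Z_{13}=\zeta_3\otimes h_2$. In case (b), say $U_{12}=\bb R^3$. Complete $v_1-v_2$ to a basis by vectors $\zeta,\zeta'$, and let $Z_{12}=\zeta\otimes h_1+\zeta'\otimes h_2$. In both cases the other entries above the diagonal are zero.

By (\ref{read}), for $k=1,2$ the algebra $\cl L$ contains $E_{1s}\otimes h_k$ for some $s$, and hence $E_{11}\otimes h_k^2$. As the $h_k$ are positive, $\cl L\supset E_{11}\otimes\cl A$.
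\end{proof}

\subsection{Reduction to Low Dimensions}

\begin{lemma}\label{minors}
The operator systems associated with the faces and the vertex figures of $P$ are retracts of $\cl S$.
\end{lemma}

\begin{proof}
It suffices to construct positive maps on the selfadjoint parts. Let $C=\cl S^+$, let $G$ be a nonzero proper face of $C$, put $U=\spn G$, and fix $\gamma$ in the relative interior of $G$. For each $y\in U$ we have $y+\kappa\gamma\in G$ for all large $\kappa$.

Let $p$ be a linear projection onto $U$, and let $f$ be a functional that vanishes on $G$ and is strictly positive on $C\setminus G$. The map $y\mapsto p(y)+\kappa f(y)\gamma$ is the identity on $U$. For large $\kappa$ it sends each of the finitely many extreme rays of $C$ into $G$. So it is a positive left inverse of the inclusion of $G$.

Next let $q$ be the quotient map by $U$, let $p'$ be a linear right inverse of $q$, and let $f'$ be a functional that is strictly positive on $q(C)\setminus\{0\}$. The map $y\mapsto p'(y)+\kappa f'(y)\gamma$ is a right inverse of $q$. Since $p'(q(C))\subset C+U$, for large $\kappa$ it sends each extreme ray of $q(C)$ into $C$. When $G$ is a ray, $q(C)$ is the cone over the vertex figure.
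\end{proof}

Call a polytope \emph{tame} if it is a join of points and quadrilaterals. The faces of a join are the joins of faces of its summands. So faces and vertex figures of tame polytopes are tame, and the quadrilateral faces of a tame polytope are precisely its quadrilateral summands. In dimension three the tame polytopes are the tetrahedra and the pyramids over quadrilaterals. We write $P/F$ for the figure of $P$ at a face $F$. Its faces correspond to the faces of $P$ containing $F$.

\begin{lemma}\label{combinatorics}
If $P$ is not tame but all its facets and vertex figures are tame, then $P$ satisfies the hypotheses of Theorem \ref{lowdim}.
\end{lemma}

\begin{proof}
Clearly $g\geq2$. If $g=2$, then $P$ has at least five vertices and (a) holds.

Let $g=3$. The vertex figures are triangles or quadrilaterals, so each vertex lies on at most four edges and at most four facets. Suppose (a) fails and $P$ has $m$ vertices. Each vertex has at least $m-2$ neighbours, so $m\leq6$. If $m=6$ there are $12$ edges, so by Euler's formula there are $8$ facets, all triangles. Any two nonadjacent vertices then give (b). If $m\leq5$, then $P$, not being tame, is a triangular bipyramid, and again (b) holds.

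Now let $g\geq4$. We show that $P$ is tame, which is a contradiction. If $P$ has no quadrilateral face, its facets are simplices. Its vertex figures are then tame simplicial polytopes of dimension at least $3$, hence simplices. So $P$ is both simple and simplicial, and is therefore a simplex.

Suppose then that $Q$ is a quadrilateral face, with vertices $a,b,c,d$ in cyclic order. Every $3$-face containing $Q$ is tame, so it is a pyramid over $Q$. Let $p_1,\dots,p_k$ be the apexes. The edge figure $P/ab$ is tame, being a vertex figure of $P/a$, and $Q$ corresponds to one of its vertices. \emph{We claim that this vertex is a one-point summand of $P/ab$.}

If not, there is a $4$-face $G\supset Q$ for which $G/ab$ is a quadrilateral. If $G\neq P$, then $G$ is tame, so it is the join of $Q$ and a segment, and $G/ab$ is a triangle. Hence $G=P$. Thus $g=4$, $k=2$, and $ab$ lies on four facets.

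The tame $3$-polytope $P/a$ now has the vertex $ab$ of degree four, so it is a pyramid with that apex. Its base corresponds to a facet of $P$ in which $a$ has degree four. This facet is a pyramid with apex $a$ over a quadrilateral $B_a$, whose vertices are the neighbours of $a$ in $P$ other than $b$. These include $d,p_1,p_2$. Since $dp_1$ and $dp_2$ are edges of $P$, the vertices $p_1$ and $p_2$ are opposite in $B_a$. So $B_a$ is the smallest face of $P$ containing $p_1$ and $p_2$. Exchanging the roles of $a$ and $b$, we find that this same face contains $c$. Then $c$ is a neighbour of $a$, although $ac$ is a diagonal of $Q$. This proves the claim.

By the claim, some facet of $P$ contains $ab$ and all the triangles $abp_j$, but does not contain $Q$. The same holds for the other three edges of $Q$. Identify points of $P$ with vectors in the cone $C$ over $P$. The functionals defining these four facets are nonnegative on $C$, vanish at every $p_j$, and restrict on $\spn Q$ to the four functionals defining the cone over $Q$. In particular $\spn Q\cap\spn\{p_j\}=\{0\}$.

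The extreme rays of the image of $C$ modulo $\spn Q$ are the images of the $p_j$. So every element of $C$ has the form $y+\sum\mu_jp_j$ with $y\in\spn Q$ and $\mu_j\geq0$. Applying the four functionals shows that $y$ lies in the cone over $Q$. Thus $P$ is the join of $Q$ and the convex hull of the $p_j$. The latter is a proper face, hence tame, and so $P$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Statements (1) and (2) are equivalent by (F2). Also (3) implies (1) by (F3), and (1) implies (4) by Proposition \ref{consequences}. The state space of $\cl S$ is a base of the cone dual to $\cl S^+$. The class of direct sums of rays and cones over quadrilaterals is closed under duality. So (5) says that $P$ is tame.

Suppose $P$ is tame. All cones over quadrilaterals are linearly isomorphic, so $\cl S$ is completely order isomorphic to a direct sum of copies of $\bb C$ and $\cl W$. The identity of $\cl S$ is then a sum of cp maps, each factoring by cp maps through a C*-nuclear system, by (F4). By (F1), $\cl S$ is C*-nuclear. Hence (5) implies (3).

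Suppose $P$ is not tame. Passing repeatedly to a facet or a vertex figure that is not tame, we arrive at a polytope as in Lemma \ref{combinatorics}. Its operator system is a detector by Theorems \ref{lowdim} and \ref{wilddetector}, and it is a retract of $\cl S$ by Lemma \ref{minors}. By Lemma \ref{retract}, $\cl S$ is a detector. Hence (4) implies (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The state space of the second system in the statement is a pentagon. So in both cases $\cl T$ is the dual of a detector contained in a matrix algebra, by Theorems \ref{A} and \ref{B}. Apply Proposition \ref{consequences}, together with (F1) and (F3).
\end{proof}

\section{Matricial Ranges and Planar Sets}

For an element $a$ of a C*-algebra, let $w_k(a)$ be the set of its images under ucp maps into $M_k$, and let $\cl S_a=\spn\{1,a,a^*\}$. There is a ucp map on $\cl S_a$ sending $a$ to $b$ if and only if $w_k(b)\subset w_k(a)$ for all $k$ \cite[Prop. 11.2]{Ka1}. A dot denotes the image in the Calkin algebra.

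We say that \emph{the Smith--Ward problem has an affirmative answer for the matrix $a$} if every $T\in B(\ell^2)$ with $w_k(\dot T)=w_k(a)$ for all $k$ has a compact perturbation $T+K$ with $w_k(T+K)=w_k(\dot T)$ for all $k$.

\begin{lemma}\label{swp}
The Smith--Ward problem has an affirmative answer for $a$ if and only if $\cl S_a$ has the lifting property.
\end{lemma}

\begin{proof}
Suppose $\cl S_a$ has the lifting property and $T$ is as above. A ucp lift of the map $a\mapsto\dot T$ sends $a$ to some $T+K$, and then $w_k(T+K)\subset w_k(a)=w_k(\dot T)\subset w_k(T+K)$.

Conversely, by \cite[Prop. 7.4]{Ka1} it suffices to lift every ucp map $\psi$ from $\cl S_a$ to the Calkin algebra. Write $\psi(a)=\dot T_0$ and put $T=T_0\oplus(a\otimes I_{\ell^2})$. The map $a\mapsto\dot T$ is a unital complete order embedding, so $w_k(\dot T)=w_k(a)$ for all $k$. By hypothesis there is a compact $K$ for which $a\mapsto T+K$ is ucp. Its compression to the first summand lifts $\psi$.
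\end{proof}

\begin{theorem}
The Smith--Ward problem has
\begin{enumerate}
\item an affirmative answer for every $2\times2$ matrix;
\item a negative answer for the Jordan block $N_n$, for every $n\geq3$;
\item an affirmative answer for a normal matrix if and only if the convex hull of its spectrum has at most four vertices.
\end{enumerate}
Moreover, every operator subsystem of a C*-algebra of dimension at most four is C*-nuclear.
\end{theorem}

\begin{proof}
If $a$ is normal, then $\cl S_a\subset\bb C^N$ for some $N$, and its state space is the convex hull of the spectrum. So (2) and (3) follow from Lemma \ref{swp} and Theorems \ref{B} and \ref{A}.

It remains to prove the last statement, which contains (1). For $N\leq4$ the state space of a subsystem of $\bb C^N$ has at most four vertices, so it is a simplex or a quadrilateral, and Theorem \ref{B} applies. A subsystem of $M_2$ of dimension $1$, $2$ or $4$ is a finite dimensional C*-algebra. One of dimension $3$ is determined by a plane in the real space of traceless selfadjoint matrices. Unitary conjugation acts on that space as $SO(3)$, so the subsystem is unitarily equivalent to $\cl J_2$.
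\end{proof}

We finish with Kavruk's question. For compact $X\subset\bb C$ the system $\spn\{1,z,\bar z\}\subset C(X)$ depends only on the convex hull $K$ of $X$, and we denote it by $\cl S_K$. A \emph{convex body} is a compact convex set with nonempty interior.

\begin{theorem}
If $K$ is a convex polygon, then $\cl S_K$ is C*-nuclear when $K$ has at most four vertices, and fails the lifting property otherwise. The convex bodies $K\subset\bb C$ for which $\cl S_K$ fails the lifting property form a dense open set in the Hausdorff metric.
\end{theorem}

\begin{proof}
The first statement is a case of Theorem \ref{B}, and it implies density. For openness, let $K_j\to K$, where each $\cl S_{K_j}$ has the lifting property. After a translation, $0$ is an interior point of $K$. Given $0<\mu<1$, we have $\mu K\subset K_j$ and $\mu K_j\subset K$ for large $j$. Then $f\mapsto f(\mu\,\cdot)$ defines ucp maps $\cl S_K\to\cl S_{K_j}\to\cl S_K$.

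Let $F$ be positive in $M_m(\cl S_K\otimes_{min}B(H))$. By (F1) and (F3), its image $\mu^2F+(1-\mu^2)\,1\otimes F(0)$ under the composition is positive in $M_m(\cl S_K\otimes_{max}B(H))$. Letting $\mu\to1$, we see that $F$ is positive there. So $\cl S_K$ has the lifting property.
\end{proof}

In particular the lifting property also fails for some strictly convex bodies with smooth boundary, although the disk gives a C*-nuclear system \cite[Sec. 8]{Ka1}. Our results do not identify all the exceptions.

\begin{question}
For which convex bodies $K$ does $\cl S_K$ have the lifting property, and for which non-normal matrices $a$ does $\cl S_a$ have it? Is every such system either C*-nuclear or a detector?
\end{question}

\end{document}
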